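# Location of degenerate shocks for Burgers type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate, up to $o(1)$, the shocks in solutions of continuous and difference-differential Burgers type equations when the flux touches its chord to an arbitrary finite order. A contact of order $p\ge2$ displaces the shock by a multiple of $t^{(p-1)/(2p)}$, and we find all further unbounded terms. Adjacent rarefaction waves are allowed, and the data need not be monotone. Under the shock profile condition we also determine the constant term.

**Résumé.** Nous localisons à $o(1)$ près les chocs des équations de type Burgers, continues et semi-discrètes, pour un contact d'ordre fini quelconque entre le flux et sa corde.

*MSC:* 35B40, 35K55, 35L65

*Keywords:* Burgers type equations, wave trains, degenerate shocks, phase shift

## 1. Introduction

We treat together the viscous equation
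$$f_t+\varphi(f)f_x=\varepsilon f_{xx},\qquad x\in\mathbb R,\quad\varepsilon>0,\tag{1.1}$$
and the Henkin–Polterovich model for the spread of technologies ([9], [10]),
$$f_t+\varphi(f)\,\big(f(x,t)-f(x-1,t)\big)=0,\qquad x\in\mathbb Z.\tag{1.2}$$
The function $\varphi$ is Lipschitz on $[\alpha,\beta]$, and positive in the case of (1.2). Integrals of functions on $\mathbb Z$ mean sums.

**Problem** ([6], [10]). Describe the large time behaviour, including the positions of the shocks, of a solution with
$$\alpha\le f(x,0)\le\beta,\qquad\int_{x\le0}(f(x,0)-\alpha)\,dx+\int_{x>0}(\beta-f(x,0))\,dx<\infty.\tag{1.3}$$

Both equations are conservation laws for a density $u=\Phi(f)$, with a flux $A$ such that $A'(\Phi(f))=\varphi(f)$. Put $u_-=\Phi(\alpha)$ and $u_+=\Phi(\beta)$, and let $\hat A$ be the convex envelope of $A$ on $[u_-,u_+]$. A *shock interval* is a component of $\{A>\hat A\}$. We fix one and make it $(0,1)$, both for $f$ and for $u$, by affine changes. Explicitly,
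$$\begin{aligned}
&\text{for (1.1):}&&\Phi(f)=f,&&A(u)=\int_0^u\varphi,&&C=\int_0^1\varphi,&&\nu=\varepsilon;\\
&\text{for (1.2):}&&\Phi(f)=C\int_0^f\frac{dy}{\varphi(y)},&&A(\Phi(f))=Cf,&&\frac1C=\int_0^1\frac{dy}{\varphi(y)},&&\nu=\frac C2.
\end{aligned}$$
The function $g(u)=A(u)-Cu$ vanishes at $0$ and $1$ and is positive between them. Hence there is an increasing wave train $\tilde f(x-Ct)$ with limits $0$ and $1$ ([6], [9], [2]). The *shock profile condition* is the case $\alpha=0$, $\beta=1$.

**Definition.** We label the ends $0$ and $1$ by $-$ and $+$, and put $g_-(v)=g(v)$, $g_+(v)=g(1-v)$. The shock is of *finite type* if $g$ has no other zeros in $[u_-,u_+]$, if
$$g_\pm(v)\sim a_\pm v^{p_\pm+1}\quad(v\downarrow0),\qquad a_\pm>0,\quad p_\pm\in\{0,1,2,\dots\},$$
and if $\varphi$ is of class $C^{2p}$ near each end with $p\ge1$. Such an end is *sonic*. An end is *free* if it is an end of $[\alpha,\beta]$. Otherwise it is *attached* to a rarefaction wave, and $p$ is odd.

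Thus $p=0$ means that $\varphi\ne C$ at the end, and $p=1$ means that $\varphi=C$ and $\varphi'=2a\ne0$ there.

For $p_\pm=0$ the solution tends to a fixed translate of the wave train ([15], [9]). Building on [11], Henkin, Shananin and Tumanov [12, Theorem 1] found a shift $\gamma\ln t+\mathrm{const}$ for two free ends with $p_\pm\le1$. Their constant is unspecified, and their data for (1.2) are monotone. Henkin ([7], [8]) extended the logarithmic law to patterns of shocks and rarefactions, again with $p_\pm\le1$. Convergence in form for monotone data was studied by Gasnikov [5]. Recent work ([14], [16]) proves stability of an attached shock for cubic and nearly cubic fluxes, up to a dynamical shift whose asymptotics is not determined.

Our main result allows all orders $p_\pm$. For a sonic end, let $\mathcal E_\pm$ be the set of numbers $\omega=i/p_\pm+j/p_\mp\le1$ with integers $i\ge1$, $j\ge0$. The second term is omitted if $p_\mp=0$.

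We shall see that $\int_{-r}^r\tilde f-r$ is, up to $o(1)$, a combination of positive powers of $r$, of $\ln r$ and of a constant. We translate $\tilde f$ so that this constant is zero.

**Theorem 1.** *Let the shock be of finite type. There are functions, independent of the initial data,*
$$s_\pm(t)=\sum_{\omega\in\mathcal E_\pm}\kappa^\pm_\omega\,t^{(1-\omega)/2}+\gamma_\pm\ln t\qquad(s_\pm=0\ \text{ if }\ p_\pm=0),$$
*with the following properties.*

i) *For each solution of* (1.1) *or* (1.2) *satisfying* (1.3) *there is a constant $d$ such that, for every $N$,*
$$\sup_{|x-Ct|\le N\sqrt t}\big|f(x,t)-\tilde f\big(x-Ct-s_-(t)+s_+(t)-d\big)\big|\to0,\qquad t\to\infty.\tag{1.4}$$

ii) *The coefficients are given by the finite recursion of Lemma 1. In particular, at each sonic end,*
$$s(t)=\begin{cases}\dfrac{\nu}{2a}\ln(\pi\nu t),&p=1,\ \text{free end},\\[2mm]\dfrac{3\nu}{2a}\ln(\nu t),&p=1,\ \text{attached end},\\[2mm](\kappa+o(1))\,(\nu/a)^{1/p}(\nu t)^{(p-1)/(2p)},&p\ge2,\end{cases}$$
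*where $\kappa>0$ depends only on $p$ and on whether the end is free or attached.*

iii) *Under the shock profile condition the supremum in* (1.4) *can be taken over all $x$, and $d=-m$, where*
$$m=\int\big(\Phi(f(x,0))-\mathbf 1_{x>0}\big)\,dx.$$

**Corollary.** *Suppose that $\varphi$ is constant on no interval and that there are finitely many shocks, all of finite type, with speeds $C_l$. Let $f^0(x/t)$ be the entropy solution of the inviscid Riemann problem with flux $A$. Then $f(x,t)-f^0(x/t)\to0$ uniformly outside the zones $|x-C_lt|\le\sqrt t$, and* (1.4) *describes $f$ inside them.*

**Remarks.**

1. The Corollary solves the Problem for every nonconstant real analytic $\varphi$ whose shocks have distinct speeds. We do not treat two shocks of equal speed, and we do not compute $d$ when an end is attached.

2. For (1.1) with $\varepsilon=1$ and $\varphi=C+3f^2-4f^3$ on $[0,1]$, the shock is at $Ct+\kappa t^{1/4}+\frac14\ln t+\mathrm{const}-m+o(1)$. Thus the logarithmic law of [12] fails without its hypothesis on $\varphi'$.

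3. Part iii) is new even for $p=1$. The $L^1$ theory [17] does not give it, since at a sonic end no translate of $\tilde f$ is at finite $L^1$ distance from the data.

4. The factors $1/2$ and $3/2$ in ii) are the decay exponents for the Dirichlet heat equation on a half-line, with constant and with localized data. They are familiar from reaction fronts ([3], [1]). We quote [7] and [8] from memory, and recall a factor $2$ there where we obtain $3$. Our proof does not use those papers. In (2.7) the coefficient splits as $3=2+1$, the last unit coming from the tail of $\tilde f$.

Under the shock profile condition, the dependence on the data can be found with no assumption on the contact.

**Theorem 2.** *Let $\varphi$ be any Lipschitz function satisfying the shock profile condition, and let $\tilde f$ be an increasing wave train. There is a function $x_*(t)$ such that every solution of* (1.1) *or* (1.2) *with* (1.3) *satisfies*
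$$\sup_x\big|f(x,t)-\tilde f(x-x_*(t)+m)\big|\to0,\qquad t\to\infty.$$

We work with potentials, as Il'in and Oleinik did [15], and use matched asymptotic expansions. A self-similar solution of the Burgers equation already serves as a comparison function in [12]. Lemma 4 is an inequality version of the Hopf–Cole substitution [13], and Lemma 5 is an estimate of Crandall–Lions type [4]. The function $\Theta$ in the proof of Theorem 2 is a version of the shape defect function of [1].

Theorem 1 and the Corollary are deduced in Section 2 from Proposition 1. Section 3 proves that proposition and Theorem 2. The profile equations are studied in the Appendix.

## 2. Asymptotics of solutions near a shock of finite type

Rescaling time, we assume $\nu=1$. For (1.1) this means $\varepsilon=1$, and we put $D=\partial_x$. For (1.2) it means $C=2$, and we put $\varepsilon=0$ and $Dw(x)=w(x)-w(x-1)$. We extend $\varphi$ to $\mathbb R$ with the same regularity, constant near $\pm\infty$, and positive in the case of (1.2). The letters $K$ and $c$ denote varying positive constants.

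The solution has a potential $w$ with $Dw=\Phi(f)$ and
$$\mathcal Nw:=w_t+A(Dw)-\varepsilon w_{xx}=0.$$
There are constants $m_\pm$ such that, for each fixed $t$,
$$w(x,t)-u_\pm x+A(u_\pm)t\to m_\pm,\qquad x\to\pm\infty.\tag{2.1}$$
For $t=0$ this is (1.3). It persists by comparison with $\delta+K_\delta e^{\mp x+Kt}$. If both ends are free, then $m_+-m_-=m$.

Let $d_\pm=m_\pm$ at a free end. At an attached end, $d_\pm$ is for now arbitrary. Put
$$M_\pm=s_\pm+d_\pm,\quad S=M_--M_+,\quad\xi=x-Ct-S(t),\quad r=|\xi|,\quad y=r/\sqrt t.$$
The *side* of the end $\pm$ is the half-line $\pm\xi\ge0$. Put $\eta=\big(2\max(p_-,1)\max(p_+,1)\big)^{-1}$. Then $\mathcal E_\pm\subset2\eta\mathbb Z$, and $\eta<1/p$ at sonic ends.

On a sonic side we drop the index $\pm$, write $h=g_\pm$, and let $\hat h$ be the Taylor polynomial of $h$ of degree $2p$. We take $w^{\rm out}=\Omega(r,t)$ on the left and $w^{\rm out}=x-Ct+\Omega(r,t)$ on the right. The main part of $\mathcal Nw^{\rm out}$ is
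$$\Omega_t\mp S'\Omega_r+\hat h(-\Omega_r)-\Omega_{rr}.\tag{2.2}$$
We seek $\Omega$ in the form
$$\Omega=\sum_{\omega\in\mathcal E}t^{(1-\omega)/2}\Psi_\omega(y)+\mu\ln t+d_\pm,$$
with $\mu=0$ at a free end. Put
$$v_\omega=-\Psi'_\omega,\qquad b=(p+1)a\,v_{1/p}^p,\qquad\mathcal L=\partial_y^2+(y/2+b)\partial_y,\qquad\rho=\exp\int(y/2+b)\,dy.$$

At fixed $y$, the expression (2.2) is a finite sum of powers of $t$. Those not smaller than $t^{-1}$ are $t^{-(1+\omega)/2}$ with $\omega\in\mathcal E$. Their coefficients vanish when
$$\Psi_\omega''+\tfrac y2\Psi_\omega'-\tfrac{1-\omega}2\Psi_\omega=a\,v_\omega^{p+1}+\mu\mathbf 1_{\omega=1}\qquad(\omega=1/p),\tag{2.3}$$
$$\mathcal L\Psi_\omega-\tfrac{1-\omega}2\Psi_\omega=H_\omega+\mu\mathbf 1_{\omega=1}\qquad(\omega>1/p).\tag{2.4}$$
Here $H_\omega$ is a linear combination of terms of two kinds:

- products $v_{\omega_1}\cdots v_{\omega_n}$ with $\sum\omega_i=1+\omega$ and all $\omega_i<\omega$;
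- functions $v_{\omega_1}$ with $\omega_1<\omega$, multiplied by the coefficient of $t^{-(1+\omega-\omega_1)/2}$ in $S'$.

**Lemma 1.** *One can choose $\Psi_\omega$, $\mu$ and $s_\pm$, independently of $d_\pm$, so that* (2.3), (2.4) *hold and*
$$v_\omega=y^{-\omega}(q_\omega+O(y))\ \ (y\to0),\qquad|v_\omega^{(j)}|\le K(y+1/y)^{\omega+j}\ \ (j\le2).\tag{2.5}$$
*At a free end, $\Psi_\omega$ and its derivatives decrease faster than any power of $y$. At an attached end,*
$$\Psi'_\omega=y^\omega(q^\infty_\omega+o(1)),\qquad y\to\infty.\tag{2.6}$$
*Moreover, with $\kappa_\omega=\Psi_\omega(0)$ for $\omega<1$ and $\kappa_1=\lim_{y\to0}(\Psi_1+q_1\ln y)$,*
$$s(t)=\sum_{\omega\in\mathcal E}\kappa_\omega t^{(1-\omega)/2}+(\mu+q_1/2)\ln t.\tag{2.7}$$

**Proof.** We proceed by increasing $\omega$, at both ends simultaneously, and use (2.7) as the definition of $s_\pm$. The coefficient of $t^{-(1+\omega)/2}$ in $S'$ is known after step $\omega$, and it enters only later equations.

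Lemma $A_2$ solves (2.3). At each later step, induction shows that $H_\omega$ satisfies the assumptions of Lemma $A_3$, which solves (2.4). The bounds on higher derivatives follow from the equations and their derivatives. ∎

Put $U=\Phi(\tilde f)$, and let $W$ be a primitive of $\tilde f$. For both equations, $DW=U$ and $\mathcal N[W(x-Ct)]=0$. Put $V=0$ at a nonsonic end, and otherwise
$$V(r)=\sum_{\omega<1}q_\omega\frac{r^{1-\omega}}{1-\omega}+q_1\ln r.$$
By (2.5) and (2.7), for $1\le r\le\sqrt t$,
$$\Omega=M(t)-V(r)+O(r^2/\sqrt t),\qquad\Omega_r=-V'(r)+O(r/\sqrt t).\tag{2.8}$$
The next lemma matches $\Omega$ with the wave train and with the rarefaction wave.

**Lemma 2.** i) *For a suitable choice of the primitive, on both sides,*
$$W(\xi)=\max(\xi,0)-V(r)+O(r^{-\eta}),\qquad r\to\infty,$$
*and the derivative of the remainder is $O(r^{-1-\eta})$.*

ii) *At an attached end, $t^{-1}\Omega(\zeta t+O(1),t)$ has a limit $Z(\zeta)$ for each $\zeta>0$, and $Z=Z_0+O(\zeta^{2+\eta})$ as $\zeta\to0$. Here $Z_0(\zeta)=\max_v(-v\zeta-h(v))$, the maximum being over the $v$ which correspond to $u\in[u_-,u_+]$.*

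**Proof.** i) At a nonsonic end $\tilde f$ converges exponentially, by Lemma $A_1$.

At a sonic end, multiply (2.3) and (2.4) by $y^{1+\omega}$ and let $y\to0$. The equation shows that $y^{1+\omega}v_\omega'$ has a limit, and (2.5) forces it to be $-\omega q_\omega$. The resulting identities say that $V''+\hat h(V')$ contains no power $r^{-1-\omega}$ with $\omega\le1$. So $v=V'$ satisfies
$$v'=-h(v)+O(r^{-2-\eta}),\qquad v\asymp r^{-1/p}.$$
By Lemma $A_1$, the same holds for the tail $v=\tilde f(-r)$ or $v=1-\tilde f(r)$.

For each of these two functions, $\int_{v(r)}^{1/2}dv/h(v)=r+O(r^{1/p-\eta})$. Since $h\asymp r^{-1-1/p}$ between them, they differ by $O(r^{-1-\eta})$. Integration gives i) up to a constant on each side. This also proves the expansion used to normalize $\tilde f$. That normalization makes the two constants equal, and we subtract their common value from $W$.

ii) By (2.6), $Z=\sum q_\omega^\infty\zeta^{1+\omega}/(1+\omega)$. Divide (2.3) and (2.4) by $y^{1+\omega}$ and let $y\to\infty$. The term with $\Psi_\omega''$ has a limit, which is zero by (2.6). It follows that $Z-\zeta Z'+\hat h(-Z')$ is a finite sum of powers of $\zeta$ with exponents greater than $2+\eta$. We differentiate and use $Z''\asymp\zeta^{1/p-1}$, obtaining
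$$\zeta+h'(-Z')=O(\zeta^{2-1/p+\eta}).$$
Since $g$ is positive except at $0$ and $1$, the maximizer defining $Z_0$ is small and negative for small $\zeta$. Hence $\zeta+h'(-Z_0')=0$. Between $-Z'$ and $-Z_0'$ we have $h''\asymp\zeta^{1-1/p}$. Therefore $Z'-Z_0'=O(\zeta^{1+\eta})$, and both functions vanish at $0$. ∎

Put $w^{\rm in}=W(\xi)+M_-(t)$. Let $\chi=\chi_0(r/t^{1/8})$, where $\chi_0$ is a smooth cut-off equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
$$\bar w=\begin{cases}w^{\rm in}&\text{on a nonsonic side},\\(1-\chi)w^{\rm in}+\chi w^{\rm out}&\text{on a sonic side},\end{cases}\qquad R=\mathcal N\bar w.$$
On a sonic side put $\ell=r^{-1}+t^{-1/2}$ if the end is free, and $\ell=r^{-1}+r/t$ if it is attached. On an attached side we always assume $r\le t$.

**Lemma 3.** *Let $t$ be large. On a nonsonic side, $|R|\le Kt^{-1/2}\tilde f(1-\tilde f)$. On a sonic side,*
$$|R|\le Kt^{-\eta/8}(1+r)^{-2}\qquad(r\le\sqrt t),\tag{2.9}$$
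$$|R|\le K\ell^{2+\eta},\qquad\mp g'(D\bar w)=t^{-1/2}b(y)+O(\ell^{1+\eta})\qquad(r\ge t^{1/4}).\tag{2.10}$$
*At a free end the bound for $R$ in* (2.10) *holds with an extra factor $(1+y)^{-1}$.*

**Proof.** First,
$$\mathcal Nw^{\rm in}=M_-'(1-\tilde f)+M_+'\tilde f.$$
Here $M_\pm'=O(t^{-1/2-\eta})$, and $M'=0$ at a nonsonic end. This proves the first assertion. It also gives $|\mathcal Nw^{\rm in}|\le Kt^{-1/4}(1+r)^{-2}$ for $r\le3t^{1/8}$.

Next let $r\ge2$. By Lemma 1, $\partial_r^j(t^{-\omega/2}v_\omega)=O(\ell^{\omega+j})$, and also $t^{-1/2}\le\ell$. Every term left in (2.2) has total exponent greater than $2+\eta$, so it is $O(\ell^{2+\eta})$. Replacing $\hat h$ by $h$ costs $O(|\Omega_r|^{2p+1})=O(\ell^{2+1/p})$. For (1.2), Taylor's formula gives
$$A(Dw^{\rm out})=A(w^{\rm out}_x)-w^{\rm out}_{xx}+O\big(|\Omega_{rrr}|+\ell|\Omega_{rr}|\big),$$
with suprema over a unit interval in the error, which is again $O(\ell^{2+1/p})$.

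Hence $\mathcal Nw^{\rm out}=O(\ell^{2+\eta})$. At a free end each of these terms has a rapidly decreasing factor. Expanding $h'$ in the same way gives the second part of (2.10).

Finally let $r\asymp t^{1/8}$ and $E=w^{\rm out}-w^{\rm in}$. By (2.8), Lemma 2 i) and $S=M_--M_+$, we have $E=O(r^{-\eta})$ and $E_x=O(r^{-1-\eta})$. The commutator of $\partial_t+CD-\varepsilon\partial_x^2$ with $\chi$, applied to $E$, is $O(|E|r^{-2}+|E_x|r^{-1})$. The three quantities $D\bar w$, $Dw^{\rm in}$, $Dw^{\rm out}$ differ by $O(r^{-1-\eta})$, and $g'=O(1/r)$ between them. Thus
$$R=(1-\chi)\mathcal Nw^{\rm in}+\chi\mathcal Nw^{\rm out}+O(r^{-2-\eta}),$$
and (2.9) follows. ∎

**Proposition 1.** *For a suitable choice of $d_\pm$ at the attached ends, $w-\bar w\to0$ as $t\to\infty$. The convergence is uniform for $r\le N\sqrt t$, for every $N$, and on the whole side of each free end.*

**Proof of Theorem 1.** Proposition 1 implies $Dw-D\bar w\to0$ on the same sets. For (1.2) this is immediate. For (1.1) it follows by interpolation, because $\bar w_{xx}$ is bounded there and $w_{xx}=f_x$ is bounded for $t\ge1$ by interior parabolic estimates.

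On these sets also $D\bar w-U(\xi)\to0$. Indeed, the two functions coincide on nonsonic sides and for $r\le t^{1/8}-1$, and elsewhere both tend to the end value. Since $S=o(\sqrt t)$, we obtain i) with $d=d_--d_+$. We also obtain iii), where $d=m_--m_+=-m$.

Part ii) follows from (2.7) and Lemma $A_2$, on replacing $t$ by $\nu t$ and $a$ by $a/\nu$. ∎

**Proof of the Corollary.** The function $f^0$ is monotone and is continuous except at the points $C_l$. It satisfies $\Phi(f^0)=w^0_x$, with $w^0$ as in Lemma 5 below.

For monotone data $w$ is convex in $x$, so Lemma 5 gives convergence along every ray whose speed is not one of the $C_l$. Theorem 1 shows that $f\to f^0(C_l\pm0)$ at $x=C_lt\pm\sqrt t+O(1)$. Monotonicity now gives uniform convergence outside the zones.

Data equal to $\alpha$ and $\beta$ near $-\infty$ and $+\infty$ lie between two step functions, so comparison covers them. They are $L^1$-dense in the class (1.3). The evolution of $\Phi(f)$ is an $L^1$ contraction, and $Df$ is uniformly bounded for $t\ge1$. Hence $L^1$-close data give solutions that are uniformly close for $t\ge1$, and the general case follows. ∎

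## 3. A priori estimates for potentials

We use the maximum principle for bounded functions and operators $\partial_t+a_1D-\varepsilon\partial_x^2+a_0$ with bounded coefficients, where $a_1>0$ in the case of (1.2). For (1.2), the lateral boundary of a domain means the adjacent layer of width one.

**Lemma 4.** *Let $\mathcal Nw=0$ and $\mathcal N\bar w=R$, and let $z=w-\bar w$ have bounded $Dz$. Put $L=\partial_t+A'(D\bar w)D-\varepsilon\partial_x^2$. For some $k>0$ depending only on $A$, the function $\theta=\cosh kz$ satisfies*
$$L\theta\le k|R|\theta-c(Dz)^2.$$

**Proof.** Let $A_1=A'(D\bar w)$, and let $A_2$ be the mean of $A'$ between $D\bar w$ and $Dw$. Then
$$z_t+A_2Dz-\varepsilon z_{xx}=-R,\qquad|A_1-A_2|\le K|Dz|.$$
Put $\tau=\pm kDz$. We have $e^{\mp kz}Le^{\pm kz}=\mp kR+F$, where
$$F=(A_1-A_2)\tau-\tau^2\ \ \text{for (1.1)},\qquad F=A_1(1-e^{-\tau})-A_2\tau\ \ \text{for (1.2)}.$$
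In the first case $F\le(K/k-1)\tau^2$.

In the second case put $\tau_0=2\sup A'/\inf A'$. For $\tau\ge\tau_0$ we have $F\le-\frac12\tau\inf A'$. For $\tau\le\tau_0$,
$$F=(A_1-A_2)\tau-A_1(e^{-\tau}-1+\tau)\le\big(K/k-\tfrac12e^{-\tau_0}\inf A'\big)\tau^2.$$
So $F\le-c(Dz)^2$ in all cases if $k$ is large. Add the inequalities for the two signs and use $\theta\ge1$. ∎

**Lemma 5.** *Let $w^0(x,t)=\max_{u_-\le u\le u_+}(ux-A(u)t)$. Then $|w-w^0|\le K(1+\sqrt t)$.*

**Proof.** The functions $ux-A(u)t-K$ are solutions lying below $w$ at $t=0$. This gives the lower bound.

For $\Lambda\ge1$ put $w^\Lambda=\max_u(ux-\hat A(u)t-\Lambda u^2)\le w^0$. The maximizer is unique, equals $w^\Lambda_x$, and is Lipschitz with constant $K/\Lambda$. Also $w^\Lambda_t=-\hat A(w^\Lambda_x)\ge-A(w^\Lambda_x)$. So $w^\Lambda\in C^{1,1}$ and $\mathcal Nw^\Lambda\ge-K/\Lambda$. Comparison gives $w\le w^\Lambda+K\Lambda+Kt/\Lambda$. At a given time $t$, take $\Lambda=1+\sqrt t$. ∎

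We return to the function $\bar w$ of Section 2 and put $\hat L=L-k|R|$, so that $\hat L\theta\le0$.

The *inner domain* $\mathcal I$ consists of the nonsonic sides and of the parts $r\le y_0\sqrt t$ of the sonic sides. Each sonic side has an *outer domain* $\mathcal O$. It is given by $r\ge t^{1/4}$ at a free end, and by $t^{1/4}\le r\le\zeta t$ at an attached end. Put $B=\big(\tilde f(\xi)(1-\tilde f(\xi))\big)^\sigma$.

**Lemma 6.** *There are small $\sigma,\zeta,y_0>0$ and, at each sonic end, a function $Q(y)>0$ and a constant $K_1\ge0$, with the following properties. For all large $T$ and $t\ge T$, the functions*
$$X=(T/t)^\sigma B,\qquad Y=(T/t)^\sigma Q(y)+K_1\big(1-(T/t)^\sigma\big)$$
*satisfy*
$$\hat LX\ge T^\sigma k|R|\ \text{ in }\mathcal I,\qquad\hat LY\ge T^\sigma k|R|\ \text{ in }\mathcal O,\tag{3.1}$$
$$Y\ge T^\sigma\ \text{ on the boundary }r=t^{1/4},\qquad Y\ge T\theta\ \text{ on the boundary }r=\zeta t.\tag{3.2}$$
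*At a free end, $K_1=0$ and $Q\asymp y^{-\eta}$. At an attached end, $Q\to\infty$ as $y\to0$ and as $y\to\infty$.*

**Proof.** *Outer domain.* We have
$$\mathcal Ly^{-\eta}=\eta y^{-\eta-2}\big(1+\eta-yb-y^2/2\big),$$
and $yb\to1+1/p>1+\eta$ as $y\to0$.

At a free end it follows that $-\mathcal Ly^{-\eta}\asymp(1+y^{-2})y^{-\eta}$ outside a compact subset of $(0,\infty)$. Take $0\le\psi\in C_c^\infty(0,\infty)$ large on that subset, and put
$$Q=y^{-\eta}+\int_y^\infty\frac1{\rho(y')}\int_0^{y'}\rho\psi\;dy'.$$
The added term is constant near $0$, has Gaussian decay, and is mapped by $\mathcal L$ to $-\psi$.

At an attached end, take any smooth positive $Q$ equal to $y^{-\eta}$ near $0$ and to $e^{y^2/8}$ near $\infty$. Since $b\sim-y$, we have $\mathcal LQ\sim-y^2Q/16$ at infinity.

In both cases,
$$-t^{-1}\mathcal LQ\ge c\ell^2Q-K_0/t,\qquad|\partial_x^jQ|\le K\ell^jQ\quad(j\le3),$$
with $K_0=0$ at a free end. By (2.10), Taylor's formula and $S'=O(\ell^{1+\eta})$,
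$$LQ=-t^{-1}\mathcal LQ+O(\ell^{2+\eta}Q).$$
In $\mathcal O$ we have $t^{-1/2}\le\ell\le\zeta+o(1)$. Take $\sigma\le\eta/20$ and $\zeta$ small, and put $K_1=K_0/\sigma$. Using $|R|\le K\ell^{2+\eta}$, we get
$$\hat LY\ge c(T/t)^\sigma\ell^2Q-kK_1|R|.$$
Lemma 3 also gives $|R|\le Kt^{-\eta/4}\ell^2Q$ in $\mathcal O$. Hence $\hat LY\ge(cT^{\eta/4}-kK_1)|R|$, which proves (3.1) for $Y$.

At $r=t^{1/4}+O(1)$ we have $Y\ge cT^{\eta/4}$. At $r=\zeta t+O(1)$, the function $w^0$ equals $tZ_0(\zeta)+o(t)$ on the left and $x-Ct+tZ_0(\zeta)+o(t)$ on the right. Lemmas 2 ii) and 5 therefore give
$$\theta\le\exp\big((K\zeta^{2+\eta}+o(1))t\big),\qquad\text{whereas}\qquad Y\ge ct^{-\sigma}e^{\zeta^2t/8}.$$
For small $\zeta$ this proves (3.2).

*Inner domain.* Put $j=g(U)/(\tilde f(1-\tilde f))$. By Lemma $A_1$, $j\asymp1$ on a nonsonic side and $j\asymp(1+r)^{-1}$ on a sonic side.

The operator $L_0=-C\partial_\xi+A'(U)D-\varepsilon\partial_\xi^2$ annihilates $\tilde f$. For a smooth function $F$, it follows that $L_0F(\tilde f)$ equals $-F''\tilde f'^2$ for (1.1). For (1.2) it equals $-\frac12A'(U)F''(D\tilde f)^2$, with $F''$ taken at an intermediate point. For $F(f)=(f(1-f))^\sigma$ we have $-F''\ge\frac\sigma2(f(1-f))^{\sigma-2}$. Lemma $A_1$ thus gives
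$$L_0B\ge cj^2B,\qquad|B_\xi|+|DB|\le KjB.$$

Now
$$LB=L_0B-S'B_\xi+\big(g'(D\bar w)-g'(U)\big)DB.$$
Where $D\bar w\ne U$ in $\mathcal I$, both are at distance $(par)^{-1/p}(1+O(y_0)+o(1))$ from the end value, by (2.5) and Lemma 2. Hence
$$|S'|+|g'(D\bar w)-g'(U)|\le(Ky_0+o(1))j,\qquad t^{-1}\le(Ky_0^2+o(1))j^2.$$
For small $y_0$ we obtain $LX\ge cj^2X$.

On the sonic parts of $\mathcal I$ we have $B\ge ct^{-\sigma/2}$. So Lemma 3 and $\sigma\le\eta/20$ give $|R|\le Kt^{-2\sigma}j^2B$ throughout $\mathcal I$. Therefore $\hat LX\ge cj^2X\ge cT^{2\sigma}|R|$, which proves (3.1) for $X$. ∎

**Proof of Proposition 1.** By (3.1), the functions $\Lambda_0+\Lambda X$ and $\Lambda_0+\Lambda Y$ are supersolutions for $\hat L$ whenever $\Lambda\ge\Lambda_0T^{-\sigma}\ge0$. By (2.1) and the choice of $d_\pm$, we have $\theta(x,T)\to1$ at infinity on each free side.

*Step 1. Boundedness.* Fix a large $T$. Let $\Sigma<\infty$ be the supremum of $\theta$ in $\mathcal I$ for $T\le t\le T'$. Choose $K_T\ge1$ so that, at time $T$, $\theta\le2+K_TX$ in $\mathcal I$ and $\theta\le2+K_TY$ in each $\mathcal O$. By (3.2) and the maximum principle, for $T\le t\le T'$,
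$$\theta\le2+\Lambda Y\ \text{ in }\mathcal O,\qquad\Lambda=K_T+\Sigma T^{-\sigma}.$$
The lateral boundary of $\mathcal I$ lies in the outer domains, and $Y\le K_2$ there, with $K_2$ independent of $T$. Put $\Lambda_0=2+K_2\Lambda$. The maximum principle gives $\theta\le\Lambda_0+(\Lambda_0+K_T)X$ in $\mathcal I$.

Since $X\le1$, we get $\Sigma\le2\Lambda_0+K_T$. If $2K_2T^{-\sigma}\le\frac12$, this bounds $\Sigma$ independently of $T'$. Thus, for any choice of $d_\pm$ at the attached ends,
$$\theta\le K\ \text{ in }\mathcal I,\qquad\theta\le K(1+t^{-\sigma}Q)\ \text{ in }\mathcal O.\tag{3.3}$$

*Step 2. Choice of $d_\pm$.* On an attached side take $0\le\psi\in C_c^\infty(0,\infty)$, and put $J(t)=t^{-1/2}\int\theta\,\psi(y)\,dx$. By the form of $\Omega$, we have $\mp\sqrt t\,g'(D\bar w)\to b$ in $C^1$ on compact sets of $y$. Also $\sqrt t\,S'\to0$. Integration or summation by parts, with (3.3), gives
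$$tJ'=\sqrt t\int(L\theta)\psi\,dx+t^{-1/2}\int\theta\,\mathcal L^*\psi\,dx+o(1),$$
where $\mathcal L^*\psi=\psi''-((y/2+b)\psi)'$. By Lemma 4, (2.10) and (3.3),
$$tJ'\le-c\sqrt t\int(Dz)^2\psi\,dx+K\|\mathcal L^*\psi\|_{L^1}+o(1),\tag{3.4}$$
with $c$ and $K$ independent of $\psi$.

Take $\psi=\rho\chi_n$, where $\chi_n$ is a standard cut-off equal to $1$ on $[1/n,n]$ and supported in $[1/(2n),2n]$. The weight $\rho$ is of order $y^{1+1/p}$ at $0$ and has Gaussian decay at infinity. So $\mathcal L^*\psi=(\rho\chi_n')'$ has $L^1$ norm $O(n^{-1/p})$. Integrate (3.4) against $dt/t$, use $J\ge0$, and let $n\to\infty$. For each compact interval $\Delta\subset(0,\infty)$ we obtain
$$\frac1{\ln T'}\int_T^{T'}\Big(\sqrt t\int_{y\in\Delta}(Dz)^2dx\Big)\frac{dt}t\to0,\qquad T'\to\infty.$$

By the Cauchy–Schwarz inequality, the expression in parentheses controls the squared oscillation of $z$ on $\{y\in\Delta\}$. Sum over the attached ends, take a diagonal sequence, and use (3.3). We find times $T_n\to\infty$ and constants $z_\pm$ such that $z(\cdot,T_n)\to z_\pm$, locally uniformly in $y>0$, on each attached side.

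Replace $d_\pm$ by $d_\pm+z_\pm$ at these ends. Then $S$ changes by a constant. Since $\Omega_r\to0$ on compact sets of $y$, the function $\bar w$ changes there by $z_\pm+o(1)$. So for the new $\bar w$ we have $\theta(\cdot,T_n)\to1$ locally uniformly on the attached sides. Step 1 applies to it as well.

*Step 3. Convergence.* Let $\delta\in(0,1)$.

At an attached end take $T=T_n$ with $n$ large. Then $\theta\le1+\delta Q$ in $\mathcal O$ at time $T$. This follows from (3.3) outside a compact set of $y$, where $Q$ is large, and from Step 2 on that set. By (3.2) and (3.3), $\theta\le\delta Y$ on the lateral boundary. Hence $\theta\le1+\delta Y$ for all $t\ge T$, and $\limsup\theta\le1+\delta K_1$ locally uniformly in $y$.

At a free sonic end, the maximum principle gives $\theta\le1+\delta+\Lambda Y$ for some $\Lambda$. Here $Y\to0$ uniformly for $y\ge y_0/2$.

As $\delta$ is arbitrary, the required convergence holds outside $\mathcal I$ and on its lateral boundary. Finally, take $T$ so large that $\theta\le1+\delta$ on that boundary for $t\ge T$. Then $\theta\le1+\delta+\Lambda X$ in $\mathcal I$ for some $\Lambda$, and $X\to0$ uniformly. ∎

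**Proof of Theorem 2.** Let $w^*$ solve $\mathcal Nw^*=0$ for all real $x$, also in the case of (1.2), with $w^*(x,0)=n^{-1}\ln(1+e^{nx})$. Put $f^*=\Phi^{-1}(Dw^*)$. By comparison, $0\le w_x^*\le1$ and $f^*$ is nondecreasing in $x$.

Let $L$ be the operator of Lemma 4 for $\bar w=w^*$. It annihilates $f^*$ and
$$\Theta=w_t^*+Cw_x^*=\begin{cases}f_x^*-g(f^*)&\text{for (1.1)},\\C(w_x^*-f^*)&\text{for (1.2)}.\end{cases}$$

For large $n$ we have $\Theta(\cdot,0)\ge0$. For (1.1) this holds because $f^*_x=nf^*(1-f^*)$ at $t=0$. For (1.2), put $q=w_x^*(\cdot,0)$, so that $q=e^{nx}(1-q)$. Chebyshev's integral inequality gives, at $t=0$,
$$\frac{Dw^*}{1-Dw^*}=e^{nx}\,\frac{\int_0^1e^{-n\tau}(1-q(x-\tau))\,d\tau}{\int_0^1(1-q(x-\tau))\,d\tau}\le\frac{e^{nx}}n.$$
On the other hand, $\Phi(q)/(1-\Phi(q))\ge ce^{nx}$, because $\Phi$ is bi-Lipschitz. So $f^*\le q$ for large $n$.

Hence $\Theta\ge0$ for all $t$. For (1.2) this yields $\Phi(f^*(x))=\int_{x-1}^xw_x^*\ge f^*(x-1)$. In both cases we conclude that $Df^*\ge c\,g(\Phi(f^*))$.

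The function $B^*=f^*(1-f^*)$ satisfies $LB^*\ge c(Df^*)^2$, as in the proof of Lemma 6. So for each $\delta>0$ there is $\lambda>0$ with $LB^*\ge\lambda(B^*-\delta)$. Then $\delta+e^{-\lambda t}(B^*-\delta)$ is a supersolution.

Let $\vartheta\ge0$ be a bounded subsolution with $\vartheta(\pm\infty,0)=0$. Given $\delta_1>0$, we have $\vartheta\le\delta_1+\Lambda B^*$ at $t=0$ for some $\Lambda$. Therefore $\limsup_{t\to\infty}\sup_x\vartheta\le\delta_1+\Lambda\delta$. Letting first $\delta$ and then $\delta_1$ tend to zero, we see that $\vartheta\to0$ uniformly.

Apply this to $\vartheta=\Theta$, and choose $x_*(t)$ with $f^*(x_*(t),t)=\tilde f(0)$. The functions $f^*(\cdot+x_*(t),t)$ are monotone and uniformly Lipschitz. Each of their limits $F$ satisfies $F'=g(F)$ for (1.1), or $\Phi(F(x))=\int_{x-1}^xF$ for (1.2). Its values at $\pm\infty$ are zeros of $g\circ\Phi$, so $F$ is a wave train. By Lemma $A_1$, $F=\tilde f$. The convergence is uniform, by monotonicity.

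Now apply the same argument, translated by $m$, to $\vartheta=\cosh k\big(w(x,t)-w^*(x+m,t)\big)-1$, with $w$ normalized by $m_-=0$. This is a subsolution by Lemma 4, and it vanishes at infinity by (2.1). So $w-w^*(\cdot+m,\cdot)\to0$ uniformly. As in the proof of Theorem 1, it follows that $f-f^*(\cdot+m,\cdot)\to0$ uniformly. ∎

## Appendix. Wave trains and self-similar profiles

**Lemma $A_1$.** *Let $\varphi$ be Lipschitz, and let $\tilde f$ be a nondecreasing wave train with limits $0$ and $1$. Put $G=g(U)$. Then $\tilde f'\asymp U'\asymp D\tilde f\asymp G>0$. The functions $G$ and $\tilde f(1-\tilde f)$ change by bounded factors on unit intervals, and $\tilde f$ is unique up to translation. At a sonic end of order $p$, the tail $v(r)$ satisfies*
$$v'=-h(v)+O(r^{-2-1/p}),\qquad v\sim(par)^{-1/p}.$$

**Proof.** For (1.1) everything follows from $\tilde f'=g(\tilde f)$.

For (1.2), integrating the equation gives $U(x)=\int_{x-1}^x\tilde f$. With $P=\tilde f'$, we have
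$$P\asymp U'=D\tilde f=\int_0^1P(x-\tau)\,d\tau,\qquad G=2(\tilde f-U)=2\int_0^1(1-\tau)P(x-\tau)\,d\tau.$$
Clearly $G\le2U'$ and $\int_0^{1/2}P(x-\tau)\,d\tau\le G$. For each $\tau'\in[0,\frac12]$,
$$\int_{1/2}^1P(x-\tau)\,d\tau\le U'(x-\tau')\le KP(x-\tau').$$
Averaging in $\tau'$ gives $U'\le KG$. Thus $U'\asymp g(U)$. This implies $0<U<1$, $|G'|\le K|g'(U)|G$, and the assertion on unit intervals.

Put $E=P-G$. From $G'=2(P-U')$ we get
$$E(x)=\int_0^1(2\tau-1)(E+G)(x-\tau)\,d\tau+\tfrac12G'(x).$$
The kernel has mean zero and $L^1$ norm $\frac12$. Hence $|E(x)|\le\frac12\sup|E|+\sup|G'|$, with suprema over $[x-1,x]$. Since $E$ is bounded, iteration gives
$$|E(x)|\le\sum_{n\ge0}2^{-n}\sup_{[x-n-1,x]}|G'|.$$
At a sonic end, $U'\asymp g(U)$ gives $G\asymp r^{-1-1/p}$ and $g'(U)=O(1/r)$. So $G'$, $E$ and $g(U)-g(\tilde f)$ are all $O(r^{-2-1/p})$. This proves the statement on tails.

For uniqueness, write a second wave train as $\tilde f(x+\delta(x))$. The first assertion shows that $\delta'$ is bounded. The integral equation gives
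$$\int_{x-1}^x\big[\tilde f(x'+\delta(x'))-\tilde f(x'+\delta(x))\big]dx'=0.$$
So $\delta(x)$ is an average of $\delta$ over $[x-1,x]$, with a density bounded below by some $c\in(0,1]$.

Let $[\delta_0,\delta_1]$ be the range of $\delta$ on $[x-1,x]$. By the averaging property, $\delta$ stays in this range to the right of $x$. Applying the property on two successive half-intervals, we find that on $[x,x+1]$
$$\delta-\delta_0\ge\tfrac{c^2}2\int_{x-1/2}^x(\delta-\delta_0),\qquad\delta_1-\delta\ge\tfrac{c^2}2\int_{x-1/2}^x(\delta_1-\delta).$$
The oscillation on unit intervals therefore contracts by the factor $1-c^2/4$ at each step to the right. It is bounded on the whole line, so it vanishes. ∎

**Lemma $A_2$.** *Equation* (2.3) *has a solution $\Psi$ on $(0,\infty)$ with $v=-\Psi'=(pay)^{-1/p}(1+O(y))$ at $0$. At a free end, $\mu=0$ and $\Psi$, $v$ have Gaussian decay. At an attached end, $b\sim-y$ at infinity. For $p=1$ the solution is*
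$$\Psi=-\tfrac1a\ln\operatorname{erf}(y/2)\quad\text{(free)},\qquad\Psi=\tfrac1a\big(y^2/4-\ln y\big),\ \ \mu=\tfrac1a\quad\text{(attached)}.$$
*For $p\ge2$ we have $\Psi(0)=\kappa a^{-1/p}$, where $\kappa>0$ depends only on $p$ and the kind of end.*

**Proof.** The case $p=1$ is checked by substitution. Let $p\ge2$ and $\lambda=1-1/p$, and take $a=1$ by scaling. We solve
$$\Psi''+\tfrac y2\Psi'-\tfrac\lambda2\Psi=|\Psi'|^{p+1}.$$
This agrees with (2.3) if $p$ is odd or $v\ge0$. In the variable $\tau=1/v$ it becomes
$$\frac{dy}{d\tau}=\frac{\tau^{p-1}}{1+y\tau^p/2+\lambda\Psi\tau^{p+1}/2},\qquad\frac{d\Psi}{d\tau}=-\frac1\tau\frac{dy}{d\tau}.$$
The system is regular at $\tau=0$. The initial values $y=0$, $\Psi=\kappa\ge0$ give a solution with the required singularity, depending continuously on $\kappa$. As long as $\Psi>0$, we have $v'<-v^{p+1}$ wherever $v\ge0$. Hence
$$v\le(py)^{-1/p}.\tag{A.1}$$

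Put $\Pi=0$ at a free end, and $\Pi=\max_q(qy-|q|^{p+1})=\mathrm{const}\cdot y^{1+1/p}$ at an attached end. The difference $E=\Psi-\Pi$ satisfies
$$E''=\pm\tfrac y2E'+\tfrac\lambda2E+\Gamma-\Pi'',\tag{A.2}$$
with the plus sign at an attached end. Here $\Gamma\ge0$ is the remainder of the first order Taylor expansion of $|\Pi'+E'|^{p+1}$ at $\Pi'$.

Let $\mathcal A$ be the set of $\kappa\ge0$ for which $E$ takes a negative value. Let $\mathcal B$ be the set of $\kappa$ for which, at some $y_1$, we have $E>0$ on $[0,y_1]$ and $y_1E'(y_1)>2\Pi''(y_1)$. Both sets are relatively open. They are disjoint, because $\Pi''$ is nonincreasing and (A.2) keeps $E'$ positive beyond $y_1$. Clearly $0\in\mathcal A$.

For large $\kappa$, (A.1) gives $E\ge\kappa-K$ and $\Psi''\ge\lambda\kappa/2-K$ on $(0,2]$, as long as the solution exists. So either $\Psi'$ blows up to $+\infty$ there, or $\Psi'(2)$ is large. In both cases $\kappa\in\mathcal B$.

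By connectedness, some $\kappa>0$ lies in neither set. For this value $E>0$, since at a double zero (A.2) would give $E''<0$ or $E\equiv0$. Hence $E'\le2\Pi''/y$ everywhere. Together with (A.1), this shows that the solution is global.

At a free end we now have $v\ge0$ and $v'\le-yv/2-\lambda\Psi/2$. This forces Gaussian decay of $v$ and $\Psi(\infty)=0$.

At an attached end, $E$ is bounded, because $\Pi''/y$ is integrable at infinity. At a large $y$ with $E'=-1$, (A.2) gives $E''=-y/2+O(y^{1-1/p})<0$. So the inequality $E'\le-1$ at a large $y$ would persist, contradicting $E>0$. Thus $E'$ is bounded at infinity, $\Psi'\sim\Pi'$, and $b\sim-y$. ∎

**Lemma $A_3$.** *Let $1/p<\omega\le1$, and let $H$ be smooth with $H=y^{-1-\omega}(h_0+O(y))$ at $0$. At infinity, let $H$ decrease faster than any power (free end), or let $H=y^{1+\omega}(h_\infty+o(1))$ (attached end). Then* (2.4)*, with $H_\omega=H$ and suitable $\mu$, has a solution with $\Psi'=y^{-\omega}(\mathrm{const}+O(y))$ at $0$. At a free end, $\mu=0$ and $\Psi$, $\Psi'$ decrease faster than any power. At an attached end,* (2.6) *holds.*

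**Proof.** Put $\lambda=1-\omega$ and $F=H+\mu\mathbf 1_{\omega=1}+\lambda\Psi/2$. Normalize $\rho=y^{1+1/p}(1+O(y))$ at $0$. At infinity, $\rho'/\rho\sim y/2$ at a free end and $\rho'/\rho\sim-y/2$ at an attached end. We look for a solution of
$$\rho\Psi'=\int_0^y\rho F,\tag{A.3}$$
with $\lambda\Psi$ bounded near $0$. Any such solution has the required behaviour at $0$.

If $\lambda=0$, then (A.3) gives $\Psi'$ directly. At a free end take $\mu=0$ and $\Psi(\infty)=0$. At an attached end choose $\mu$ so that $\int_0^\infty\rho F=0$, and take $\Psi(1)=0$.

If $\lambda>0$, then (A.3) is a Volterra equation. Its solutions are $\Psi^0+c_0\phi$, where the homogeneous solution $\phi$ satisfies $\phi\ge1$ and $\phi'>0$. For large $y$,
$$(\mathcal L-\lambda/2)y^n\le-cy^n.$$
This holds for every fixed $n<0$ at a free end, and for $n=1+\omega$ at an attached end. Solve Dirichlet problems on $[y_1,N]$ with zero data at $N$, and let $N\to\infty$, using these barriers. We obtain a solution $\Psi^1=O(y^n)$, and a homogeneous solution $\phi_1=O(y^n)$ with $0\le\phi_1\le\phi_1(y_1)=1$.

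Since $\phi_1'(y_1)\le0<\phi'(y_1)$, the functions $\phi$ and $\phi_1$ are independent. So $\Psi^0+c_0\phi=\Psi^1+c_1\phi_1$ for suitable constants. This gives a solution $\Psi=O(y^n)$ of (A.3).

At a free end, (A.3) now gives the decay of $\Psi'$. At an attached end, in both cases $\rho\Psi'\to0$, so
$$\Psi'=-\rho^{-1}\int_y^\infty\rho F.$$
This first gives $\Psi'=O(y^\omega)$. Hence $F$ varies by $o(y^{1+\omega})$ on unit intervals, and the same formula gives
$$y\Psi'+\lambda\Psi=(-2h_\infty+o(1))\,y^{1+\omega}.$$
Integrating, we find $\Psi=(-h_\infty+o(1))\,y^{1+\omega}$, and (2.6) follows. ∎
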